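# Minimal clones admit no efficient classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg divided the minimal clones on finite sets into five types. Three of them remain unclassified: binary, majority and semiprojection. We prove that, unless NP = coNP, none of the three has a complete list of generators whose membership can be verified in polynomial time. We also prove that deciding whether an operation generates a minimal clone is EXPTIME-complete for binary operations, coNP-complete for majority operations, and EXPTIME-hard for semiprojections of each arity. In particular, unconditionally, there is no polynomial-time criterion for minimality. The constructions also give a minimal clone with infinitely many binary operations, answering a question recorded by Goldstern and Pinsker.

## 1. Introduction

Write $\langle f\rangle$ for the clone generated by $f$. An operation is *nontrivial* if it is not a projection. A clone is *minimal* if it has nontrivial members and each of them generates it.

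Rosenberg [14] proved that every minimal clone on a finite set is generated by a nontrivial operation of one of the following types:

- a unary operation;
- $x+y+z$ in an elementary abelian 2-group;
- an idempotent binary operation;
- a majority operation;
- a $k$-ary *semiprojection*, $k\ge3$, which returns its first argument whenever two arguments coincide.

The first two types are completely described. We call the others the *open types*, counting one semiprojection type for each $k$. Their classification is the central problem of the subject; see [15].

**Previous results.** Complete answers are known on small sets (for example [5, 18]) and under additional hypotheses. These include conservativity [6, 8], few binary operations [13], an abelian representation [9], the entropic law [11], and a weakly abelian representation [16]. For instance, Waldhauser [16] proved that a weakly abelian groupoid with a minimal clone is an affine space, a rectangular band, or a $p$-cyclic groupoid or its dual.

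The strongest general result for the binary type is Brady's coarse classification [4] into seven families. In three of these families it leaves open which members are minimal. For the majority type, the largest number of majority operations in a minimal clone recorded so far is, to my knowledge, 78 [3]. I know of no earlier complexity lower bound for minimality.

**New results.** Operations on finite sets are given by their tables. A *list* for a type $\tau$ is a set $\mathcal K$ of operations of type $\tau$ such that:

- every member of $\mathcal K$ generates a minimal clone;
- every minimal clone of type $\tau$ has at least one generator in $\mathcal K$.

A list may therefore choose whichever generators are most convenient. It lies in NP if membership can be verified in polynomial time with the help of auxiliary data, such as a group structure, a decomposition, or an isomorphism to a normal form. The descriptions of Rosenberg's first two types can be verified in this way, as can the description in [16].

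**Theorem A.** *If some open type has a list in* NP, *then* NP = coNP.

**Theorem B.** *Deciding whether $\langle f\rangle$ is minimal is*

1. EXPTIME-*complete for idempotent binary $f$, even for commutative $f$;*
2. coNP-*complete for majority operations $f$;*
3. EXPTIME-*hard for $k$-ary semiprojections $f$, for each fixed $k\ge3$.*

*Deciding whether a finite idempotent algebra is a minimal Taylor algebra, in the sense of* [2], *is also* EXPTIME-*complete.*

Since P ≠ EXPTIME, parts 1 and 3 exclude polynomial-time criteria without any hypothesis. Part 2 shows that the hypothesis in Theorem A is necessary: the majority type has a list in NP if and only if NP = coNP. I do not obtain a matching upper bound in part 3.

**Theorem C.**

1. *Every infinite set carries a minimal clone with infinitely many binary operations.*
2. *For each odd $n\ge5$, some minimal clone on $8n^2+n+2$ elements contains at least $4^n$ majority operations.*
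3. *The number $\mu(n)$ of minimal clones on an $n$-element set satisfies $\log\log\mu(n)=n\log n-n+O(\log n)$.*

Part 1 answers Problem M of [7].

**Method.** We build algebras in which all but a few *special* tuples generate subalgebras in a fixed, known variety with a minimal clone. After permuting variables, nontrivial terms of the least arity can differ only on the special tuples. Their values there act as a memory, and composition of terms computes on that memory.

## 2. Proper terms and semiprojections

A groupoid term is *proper* if its variables are exactly $x,y$ and its leftmost variable is $x$. Let $\Pr(g)$ be the set of operations defined by proper terms in a binary operation $g$.

Let $\mathcal N$ be the variety generated by the two-element semilattice and the two-element left zero semigroup. Every proper term equals $xy$ in $\mathcal N$. Call a pair of elements of a groupoid $(G,g)$ *tame* if it generates a member of $\mathcal N$. Then **every member of $\Pr(g)$ agrees with $g$ on tame pairs.**

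**Lemma 1.** *Let $(G,f)$ be an idempotent groupoid with a two-element subsemilattice. Every member of $\Pr(f)$ is nontrivial, and every nontrivial member of $\langle f\rangle$ generates a member of $\Pr(f)$.*

*Proof.* A proper term is nontrivial on the subsemilattice. A nontrivial term contains at least two variables. Rename its leftmost variable $x$ and all the others $y$. ∎

Fix $k\ge3$ and a set $E=\{e_3,\dots,e_k\}$ disjoint from $G$. For an idempotent binary operation $g$ on $G$, define a semiprojection on $G\cup E$ by

$$
g^{[k]}(x,y,\bar z)=\begin{cases}g(x,y)&\text{if }x,y\in G\text{ and }\bar z\text{ is an ordering of }E,\\ x&\text{otherwise.}\end{cases}
$$

**Lemma 2.**

(a) *If $h\in\Pr(g)$, then $h^{[k]}\in\langle g^{[k]}\rangle$. If $h^{[k]}\in\langle g^{[k]}\rangle$, then $h\in\langle g\rangle$.*

(b) *Let $f$ be as in Lemma 1. Every nontrivial member of $\langle f^{[k]}\rangle$ generates a nontrivial $k$-ary operation. Every nontrivial $k$-ary member becomes, after permuting variables, an operation $h$ such that $h(x,h(x,y,\bar z),\bar z)=g^{[k]}(x,y,\bar z)$ for some $g\in\Pr(f)$.*

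*Proof.* Evaluate a term in $g^{[k]}$. A subterm has its value in $E$ exactly when its leftmost variable does, and then the two values are equal.

Now fix the values of the $E$-valued variables and let the others range over $G$. If the leftmost variable is $G$-valued, the term reduces to a term in $g$, in the $G$-valued variables, with the same leftmost variable. So the value can differ from that of the leftmost variable only if that variable is $G$-valued, every element of $E$ occurs in the assignment, and the reduced term contains a second variable.

(a) In a proper term for $h$, replace each $g(u,v)$ by $g^{[k]}(u,v,\bar z)$. By the observation above, the result defines $h^{[k]}$. For the second statement, put $\bar z=(e_3,\dots,e_k)$ and reduce.

(b) Choose an assignment at which the given term differs from its leftmost variable $x$. Rename the variables with value $e_j$ as $z_j$, and all remaining variables except $x$ as $y$. We obtain a $k$-ary $h$ such that $h(x,y,e_3,\dots,e_k)$ is given on $G$ by a proper term $\sigma$. Thus $h$ is nontrivial. If the original operation was $k$-ary, the renaming is a permutation.

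By the observation, $h(x,h(x,y,\bar z),\bar z)=x$ unless $x,y\in G$ and $\bar z$ is an ordering of $E$. In that case its value is $\sigma(x,\sigma(x,y))$, since permutations of $E$ are automorphisms. This is a proper term. ∎

## 3. A groupoid built from a graph

Let $H$ be a simple graph on $\mathbb Z_n$, where $n\ge5$ is odd. Put $\Sigma=\{1,2,3,\bot\}$. A *labelling* is a map $\beta:\mathbb Z_n\to\Sigma$. It is a *colouring* if it avoids $\bot$ and gives different labels to adjacent vertices.

Let $T=\{0,\dots,2n-1\}$, with addition modulo $2n$, and let $S=\mathbb Z_n\times T\times\Sigma$. The element $s=(i,t,e)$ has *vertex* $i$, *time* $t$ and *label* $e$. Put

$$s^+=(i,t+1,e),\qquad \pi(s)=i+\lfloor t/2\rfloor\in\mathbb Z_n.$$

The set $G$ is the disjoint union of two *sides*, $\{a\}\cup S$ and $\{c_j:j\in\mathbb Z_n\}$.

Fix three tournaments:

- on $\mathbb Z_n$, let $j$ beat $i$ when $j-i\in\{1,\dots,(n-1)/2\}$;
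- on $T$, take one in which $t+1$ beats $t$ for every $t$, and $6$ beats $0,2,3,4,5$;
- on $\Sigma$, take any tournament.

These define a commutative idempotent operation $\vee$ on each side. The element $s\vee s'$ is the winner of the lexicographic comparison by time, then vertex, then label. Put $a\vee s=s$, and let $c_i\vee c_j$ be the element with the winning index.

Define functions $\Sigma^2\to\Sigma$ by

$$
\varphi^2_{ij}(e,e')=\begin{cases}\bot&\text{if }e'=\bot,\text{ or if }ij\text{ is an edge and }e=e',\\ e&\text{otherwise,}\end{cases}
$$

$$
\varphi^t_{ij}(e,e')=\begin{cases}t-2&\text{if }e=\bot\text{ and }j=0,\\ e&\text{otherwise,}\end{cases}\qquad t=3,4,5.
$$

Now define $f(u,v)=u\cdot v$ on $G$. Here $s$ ranges over $S$.

- **(G1)** $a\cdot c_j=(j,1,\bot)$ and $c_j\cdot a=c_j$.
- **(G2)** $s\cdot c_j$ is $s^+$ if $s$ has even time, and $s$ otherwise.
- **(G3)** $c_j\cdot s$ is $c_{j+1}$ if $\pi(s)=j$, and $c_j$ otherwise.
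- **(G4)** $a\cdot s=s\cdot a=s^+$ if $s$ has odd time.
- **(G5)** For $t\in\{2,3,4,5\}$, the product of $(i,0,e)$ and $(j,t,e')$, in either order, is $(i,6,\varphi^t_{ij}(e,e'))$.
- **(G6)** All other products within a side are given by $\vee$.

The operation is idempotent, is commutative on each side, and has the subsemilattice $\{c_0,c_1\}$. The pairs $\{a,c_j\}$ are called *special*.

**Lemma 3.** *Every nonspecial pair is tame, and the subgroupoid it generates contains no special pair.*

*Proof.* Suppose $u,v$ lie on one side, and let $w=u\cdot v$. In each of (G4)–(G6), the choice of tournaments gives $u\cdot w=v\cdot w=w$. So $\{u,v,w\}$ is a semilattice within that side.

For a pair $s,c$ with $c=c_j$, put $\bar s=s\cdot c$ and $\bar c=c\cdot s$. Then $\bar s$ has odd time, $\pi(\bar s)=\pi(s)$, and the index of $\bar c$ differs from $\pi(s)$. Hence the product of any two distinct elements of $\{s,\bar s,c,\bar c\}$ is $\bar s$ or $\bar c$, according to the side of the left factor. The map

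$$\bar s\mapsto000,\qquad s\mapsto010,\qquad \bar c\mapsto100,\qquad c\mapsto101\tag{1}$$

therefore embeds this set in the product of a left zero semigroup and two meet semilattices. The entry for $s$ is omitted if $s=\bar s$, and likewise for $c$. ∎

For $p,q\in\mathbb Z_n$, $t\in T$ and a labelling $\beta$, let $[p,t,\beta,q]$ be the operation $g$ that agrees with $f$ on nonspecial pairs and satisfies

$$g(a,c_j)=(j+p,\ t,\ \beta(j+p)),\qquad g(c_j,a)=c_{j+q}\qquad(j\in\mathbb Z_n).$$

Call these operations *admissible*. Put $f_\beta=[0,1,\beta,0]$. The operation $f$ itself is $f_\beta$ for the constant labelling $\bot$.

Let $\theta$ be the equivalence relation that identifies elements of $S$ differing only in their labels. Let $\rho$ be the permutation that fixes $a$ and adds $1$ to every vertex and to every index of a $c_j$.

**Lemma 4.** *If $g$ is admissible, so is every $h\in\Pr(g)$.*

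*Proof.* By Lemma 3, $h$ agrees with $f$ on nonspecial pairs. The value $g(u,v)$ lies on the side of $u$, and it equals $a$ only when $u=v=a$. So $h(a,c_0)$ lies in $S$, say with vertex $p$ and time $t$, and $h(c_0,a)=c_q$ for some $q$.

In the defining rules, labels influence only labels. Once labels are ignored, the rules are invariant under $\rho$. Thus $\theta$ is a congruence of $(G,g)$, and $\rho$ induces an automorphism of the quotient. It follows that $h(a,c_j)$ has vertex $j+p$ and time $t$, and that $h(c_j,a)=c_{j+q}$. ∎

The next lemma is the core of the construction.

**Lemma 5.** *Let $g$ be an admissible operation whose labelling $\beta$ is not a colouring. Then $f_\gamma\in\Pr(g)$ for every labelling $\gamma$.*

*Proof.* Call $(p,t,\gamma)$ *available* if $[p,t,\gamma,q]\in\Pr(g)$ for some $q$. All operations formed below belong to $\Pr(g)$. By Lemma 4, we need only compute their values on special pairs.

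*Step 1: changing the time.* Suppose $h$ realizes $(p,t,\gamma)$. Then $(p,t+1,\gamma)$ is realized by $g(h(x,y),y)$ if $t$ is even, and by $g(h(x,y),x)$ if $t$ is odd. So every time is available. In particular, for each $r\in\mathbb Z_n$ there is $h_r\in\Pr(g)$ with

$$\pi(h_r(a,c_j))=j+r\quad\text{for all }j.$$

*Step 2: changing $p$.* By (G3), $g(y,h_0(x,y))$ has value $c_{j+1}$ at $(a,c_j)$. Hence, if $h$ realizes $(p,t,\gamma)$, then $h(x,g(y,h_0(x,y)))$ realizes $(p+1,t,\gamma)$. Availability thus depends only on the labelling $\gamma$.

*Step 3: changing $q$.* If $h=[0,1,\gamma,q]\in\Pr(g)$, then (G2) and (G3) give

$$g(h(x,y),h_q(y,x))=[0,1,\gamma,q+1].$$

So $f_\gamma\in\Pr(g)$ whenever $\gamma$ is available.

*Step 4: changing the labelling.* Let $\gamma$ be available, $p\in\mathbb Z_n$ and $t\in\{2,3,4,5\}$. Apply $g$ to operations realizing $(0,0,\gamma)$ and $(p,t,\gamma)$. By (G5), the labelling

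$$i\mapsto\varphi^t_{i,i+p}\bigl(\gamma(i),\gamma(i+p)\bigr)\tag{2}$$

is available.

Start from $\beta$ and use (2) with $t=2$, which never removes a $\bot$. If $\beta$ avoids $\bot$, it has a monochromatic edge $ij$, and $p=j-i$ creates a $\bot$ at $i$. Once there is a $\bot$ at some vertex $j$, the choice $p=j-i$ creates one at any desired vertex $i$. So the constant labelling $\bot$ is available.

Finally, (2) with $t\in\{3,4,5\}$ and $p=-i$ replaces a $\bot$ at $i$ by $t-2$ and changes nothing else. Hence every labelling is available. ∎

In contrast, suppose that $\beta$ is a colouring. Then $\varphi^t_{ij}(\beta(i),\beta(j))=\beta(i)$ for all $i,j,t$. Therefore the set

$$G_\beta=G\setminus\{(i,t,e)\in S:e\ne\beta(i)\}\tag{3}$$

is closed under $f_\beta$. By (G1), it is not closed under $f$.

## 4. Passing to majority operations

We use two standard facts. First, every ternary term in a majority operation $m$ is a projection or a majority operation. More precisely, if each $\sigma_i$ is one of these, then $m(\sigma_1,\sigma_2,\sigma_3)$ is a majority operation unless two of the $\sigma_i$ are the same projection. Second, every nontrivial member of $\langle m\rangle$ generates a majority operation [17].

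Let $d$ be the dual discriminator on $\{0,1,2\}$: the majority operation that returns its first argument on distinct arguments. Let $\mathcal D$ be the variety it generates. Term operations of $d$ commute with all permutations of $\{0,1,2\}$. So every majority term operation of $d$ becomes $d$ after permuting its variables.

Adjoin a third side $\{b\}$ to $G$. Extend $\theta$ and $\rho$ so that $\{b\}$ is a class and $b$ is fixed. For admissible $g$, define a majority operation $g^\flat$ on $G\cup\{b\}$ by the following values on distinct $x,y,z$.

- **(M1)** If they lie on three different sides, the value is $b$ when $x=b$. Otherwise it is $g(x,v)$, where $\{y,z\}=\{b,v\}$.
- **(M2)** If exactly two of them, $u$ and $u'$, lie on the same side, the value is $u\cdot u'$.
- **(M3)** If all lie on one side, use the first applicable clause:
  - if they are $a,s,s'$, or if exactly two of them, $s$ and $s'$, are $\theta$-related, the value is $s\vee s'$;
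  - if exactly one has time $6$, the value is that element;
  - otherwise the value is $x$.

The partition into sides is a congruence, and its quotient is $(\{0,1,2\},d)$. Call the triples $\{a,b,c_j\}$ *special*. On all other triples, $g^\flat=f^\flat$.

**Lemma 6.** *Every nonspecial triple generates a subalgebra in $\mathcal D$. Consequently, a ternary term in $g^\flat$ that induces $d$ on the sides agrees with $f^\flat$ on nonspecial triples.*

*Proof.* Sets of at most two elements are subalgebras in $\mathcal D$.

In case (M3), the triple is a subalgebra. Either it is a copy of $d$, or the value on distinct arguments is constant. In the latter case it is a copy of $\{10,01,00\}$ under coordinatewise majority. The same holds in (M2) if $u\cdot u'\in\{u,u'\}$.

Otherwise, in (M2), let $v$ be the third argument. The element $w=u\cdot u'$ comes from (G4) or (G5). The value on $\{u,u',w\}$ is $w$, by the first or second clause of (M3) respectively. The values on $\{u,w,v\}$ and $\{u',w,v\}$ are also $w$. So $\{u,u',v,w\}$ is a copy of $\{100,010,001,000\}$.

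In case (M1), the triple is $\{s,c,b\}$. The map (1), extended by $b\mapsto200$, embeds $\{s,\bar s,c,\bar c,b\}$ in $(\{0,1,2\},d)^3$.

Finally, a term inducing $d$ on the sides equals the basic operation throughout $\mathcal D$. This gives the second statement. ∎

**Lemma 7.**

(a) *If $g$ is admissible and $h\in\Pr(g)$, then $h^\flat\in\langle g^\flat\rangle$.*

(b) *Every nontrivial ternary member of $\langle f^\flat\rangle$ becomes, after permuting variables, an operation $h$ such that $h(h(x,y,z),h(x,z,y),y)=g^\flat(x,y,z)$ for some admissible $g$.*

*Proof.* (a) Put $m=g^\flat$. To each groupoid term $\sigma(x,y)$ with leftmost variable $x$, assign a ternary term $\sigma^*$. Put $x^*=x$. If $\sigma_1(x,y)$ and $\sigma_2(x,y)$ have leftmost variable $x$, put

$$
\begin{aligned}
\bigl(\sigma_1(x,y)\,\sigma_2(x,y)\bigr)^*&=m\bigl(\sigma_1^*(x,y,z),\ \sigma_2^*(x,y,z),\ y\bigr),\\
\bigl(\sigma_1(x,y)\,\sigma_2(y,x)\bigr)^*&=m\bigl(\sigma_1^*(x,y,z),\ \sigma_2^*(y,x,z),\ \sigma_2^*(z,x,y)\bigr).
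\end{aligned}
$$

Take $x,y,z$ on three different sides. By induction, $\sigma^*(x,y,z)$ is $b$ if $x=b$, and is $\sigma(x,v)$, evaluated in $g$, if $\{y,z\}=\{b,v\}$. For the first formula, use (M2) or the majority law. For the second, use (M1): when $x\ne b$, the last two arguments are $b$ and $\sigma_2(v,x)$ in some order.

Another induction shows that $\sigma^*$ is a majority operation if $y$ occurs in $\sigma$, and is $x$ otherwise. Now let $\sigma$ be a proper term for $h$. Then $\sigma^*$ induces $d$ on the sides. It agrees with $h^\flat$ on special triples by the computation above, and elsewhere by Lemma 6.

(b) Permute the variables so that $h$ induces $d$ on the sides. Put

$$h'(x,y,z)=h(h(x,y,z),h(x,z,y),y).$$

Then $h'$ also induces $d$, so both $h$ and $h'$ agree with $f^\flat$ on nonspecial triples.

On a special triple, $h'(x,y,z)$ is $b$ if $x=b$. Otherwise it is $h(x,y,z)\cdot h(x,z,y)$, which is symmetric in $y,z$. Thus $h'$ is given by (M1)–(M3) for the operation $g$ with

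$$g(a,c_j)=h'(a,c_j,b),\qquad g(c_j,a)=h'(c_j,a,b),$$

and with $g=f$ elsewhere. It remains to show that $g$ is admissible.

The value of $f^\flat$ is $a$ exactly when at least two arguments are $a$. So the indicator of $a$ is a homomorphism onto the two-element majority algebra. Hence $g(a,c_j)\neq a$, and so $g(a,c_j)\in S$.

Next, $\theta$ is a congruence for $f^\flat$. Indeed, if two arguments are $\theta$-related, the value lies in their class. Otherwise both the applicable rule and the class of the value depend only on the classes of the arguments. Also, $\rho$ induces an automorphism of the quotient. Admissibility now follows as in Lemma 4. ∎

## 5. Proof of Theorem A

Fix an open type $\tau$, of arity $r$. Define $L$ and $N$ by the following table.

| Type | $L(g)$ | $N(h)$ |
|---|---|---|
| binary | $g$ | $h$ |
| majority | $g^\flat$ | $h(h(x,y,z),h(x,z,y),y)$ |
| $k$-ary semiprojection | $g^{[k]}$ | $h(x,h(x,y,\bar z),\bar z)$ |

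Let $h$ be any $r$-ary operation on the base set of $L(f)$. Say that $h$ *displays* a labelling $\beta$ if $N(h')=L([p,t,\beta,q])$ for some $p,t,q$ and some $h'$ obtained from $h$ by permuting variables. Given $H$ and $h$, the displayed labellings can be read off the tables in polynomial time. We have three facts.

1. Every nontrivial member of $\langle L(f)\rangle$ generates a nontrivial $r$-ary operation, and every nontrivial $r$-ary member displays a labelling. This follows from Lemmas 1, 2(b), 4 and 7(b), and the facts at the start of Section 4.
2. If the labelling of an admissible $g$ is not a colouring, then $\langle L(g)\rangle$ contains every $L(f_\gamma)$, including $L(f)$. This follows from Lemmas 5, 2(a) and 7(a).
3. If $\beta$ is a colouring, then $L(f_\beta)$ is nontrivial and does not generate $L(f)$. Indeed, the set (3), together with any adjoined elements, is closed under $L(f_\beta)$ but not under $L(f)$.

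Suppose $H$ is not 3-colourable. Then no labelling is a colouring, so $\langle L(f)\rangle$ is minimal by facts 1 and 2.

Suppose $H$ is 3-colourable. By facts 2 and 3, $\langle L(f)\rangle$ is not minimal. For the same reason, no operation that displays a non-colouring generates a minimal clone.

In particular,

$$\langle L(f)\rangle\text{ is minimal}\iff H\text{ is not 3-colourable}.\tag{4}$$

Now let $\mathcal K$ be a list for $\tau$. Then

$$H\text{ is not 3-colourable}\iff\text{some }h\in\mathcal K\text{ displays a non-colouring}.$$

For the forward direction, take a generator of $\langle L(f)\rangle$ in $\mathcal K$ and use fact 1. The reverse direction was just proved.

The table of $h$ has size polynomial in $n$. So if $\mathcal K$ is in NP, the right-hand condition is in NP. Non-3-colourability is coNP-complete, and adding isolated vertices makes the number of vertices odd and at least $5$. Hence NP = coNP. ∎

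## 6. Proof of Theorem B

### 6.1. The source problem

Kozik [12] constructed a finite algebra $\mathbf B$ of finite signature with an EXPTIME-complete *subpower membership problem*: given $v^1,\dots,v^r,w\in B^m$, does $w$ lie in the subalgebra of $\mathbf B^m$ generated by the $v^j$? We may assume that $r\ge1$ and that no basic operation is nullary.

We first pass to a single binary operation. Let $D$ consist of $B$, a new element $\bot$, and all symbols $(\omega,u_1,\dots,u_j)$, where $\omega$ is a basic operation of arity greater than $j\ge0$ and the $u_i$ lie in $B$. For $u\in B$, put

$$
(\omega,u_1,\dots,u_j)*u=\begin{cases}\omega(u_1,\dots,u_j,u)&\text{if }\omega\text{ has arity }j+1,\\(\omega,u_1,\dots,u_j,u)&\text{otherwise.}\end{cases}
$$

All other products are $\bot$. Add the constant tuples with entry $(\omega)$ to the generators. The generated subgroupoid of $D^m$ consists of the original subpower, partial applications of basic operations to its members, and the constant tuple $\bot$. So the following problem is EXPTIME-hard.

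> Given a finite groupoid $(D,*)$ with an absorbing element $\bot$, tuples $v^1,\dots,v^r\in D^m$, and $w\in(D\setminus\{\bot\})^m$, decide whether $w$ lies in the subgroupoid $P$ generated by the $v^j$.

### 6.2. A commutative groupoid

Let $\ell$ be the least even integer with $\ell\ge r+6$. The *kinds* are the symbols $a,b$, the *clock values* $0,\dots,\ell-1$ taken modulo $\ell$, and four *registers* $X,Y,Y',Z$.

Let $A$ consist of the triples $(i,q,u)$ with *component* $i\in\{1,\dots,m\}$, kind $q$, and *content* $u\in D$. We require $u=\bot$ unless $q$ is a register. Write $a_i=(i,a,\bot)$ and $b_i=(i,b,\bot)$.

The following table gives certain products within component $i$. The order of the factors is irrelevant.

| Kinds of the factors | Kind of the product | Content of the product |
|---|---|---|
| $a,j$ with $j$ even, or $b,j$ with $j$ odd | $j+1$ | $\bot$ |
| $a$ and a register | $1$ | $\bot$ |
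| $b$ and a register | $0$ | $\bot$ |
| $4,\ 5+j$, where $1\le j\le r$ | $X$ | $v^j_i$ |
| $X,2$ | $Y$ | content of the $X$-factor |
| $X,3$ | $Y'$ | content of the $X$-factor |
| $Y,Y'$, with contents $u,u'$ | $Z$ | $u*u'$ |
| $Z,4$ | $X$ | content of the $Z$-factor |

Draw an arc from the kind of each factor to the kind of the product. The arcs are:

- $a\to j$ for odd $j$, $b\to j$ for even $j$, and $j\to j+1$;
- $W\to0$ and $W\to1$ for each register $W$;
- $4,Z,6,\dots,5+r\to X$;
- $X,2\to Y$, and $X,3\to Y'$, and $Y,Y'\to Z$.

No two arcs are opposite. No arc joins $a$ and $b$, or the two kinds of a pair in the first column. Extend the arcs to a tournament on the kinds, in which the head of an arc wins. Define the remaining products by the first applicable clause:

- $a_i\cdot b_i=b_i\cdot a_i=(i,X,w_i)$.
- For factors in different components, take the factor with the larger component.
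- $(i,q,u)\cdot(i,q,u')=(i,q,u\wedge u')$, where $u\wedge u=u$, and $u\wedge u'=\bot$ if $u\ne u'$.
- Otherwise take the factor whose kind wins.

In this section, $f$ denotes this operation. It is commutative, idempotent, and computable in polynomial time.

Every pair other than the pairs $\{a_i,b_i\}$ generates a semilattice, and is therefore tame. For the last three clauses this is immediate. For a pair in the table, the properties of the arcs ensure that the product absorbs both factors. In particular, Lemma 1 applies.

**Proposition 8.** *If $w\in P$, then $f\in\Pr(g)$ for every $g\in\Pr(f)$. If $w\notin P$, there is a commutative $g\in\Pr(f)$ with $f\notin\langle g\rangle$.*

*Proof.* Write $(q,u)$ for the tuple $((i,q,u_i))_{i\le m}\in A^m$. When $q$ is not a register, write just $q$.

Let $g\in\Pr(f)$. Call a tuple $(q,u)$ with $q\ne a,b$ *available* if some $h\in\Pr(g)$ satisfies

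$$h(a_i,b_i)=h(b_i,a_i)=(i,q,u_i)\quad\text{for all }i.$$

Within a component, the kind of a product depends only on the kinds of its factors. It is $a$ only if both factors have kind $a$, and likewise for $b$. Hence $g(a_i,b_i)$ and $g(b_i,a_i)$ have kinds that are independent of $i$ and different from $a,b$. On such elements $g$ agrees with the commutative operation $f$. So $g(g(x,y),g(y,x))$ shows that some tuple is available.

If $h$ and $h'$ realize two available tuples, then $g(h,h')$ realizes their product. If $h$ realizes $s$, then $g(g(h,x),g(h,y))$ realizes $(s\cdot a)\cdot(s\cdot b)$. This tuple is $j+1$ if $s$ is the clock value $j$, and it is $1\cdot0=1$ if $s$ is a register tuple. Thus all clock values are available.

It follows that $(X,v^j)=4\cdot(5+j)$ is available for each $j$. If $(X,u)$ and $(X,u')$ are available, then so is

$$\Bigl(\bigl((X,u)\cdot2\bigr)\cdot\bigl((X,u')\cdot3\bigr)\Bigr)\cdot4=(X,u*u').$$

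Therefore

$$(X,u)\text{ is available for every }u\in P.\tag{5}$$

If $w\in P$, an operation realizing $(X,w)$ agrees with $f$ on the pairs $\{a_i,b_i\}$ and on all tame pairs. So it equals $f$.

Now suppose $w\notin P$. Put $g(x,y)=((x\cdot y)\cdot x)\cdot((x\cdot y)\cdot y)$. Then

$$g(a_i,b_i)=g(b_i,a_i)=(i,1,\bot),$$

and $g=f$ elsewhere. In particular, $g$ is commutative.

Let $P'$ consist of all tuples obtained from members of $P$ by replacing any set of entries by $\bot$. It contains the $v^j$ and is closed under $*$ and $\wedge$. It does not contain $w$.

Let $U\subseteq A^m$ consist of $a$, $b$, all clock values, and all $(W,u)$ with $W$ a register and $u\in P'$. The rules show that $U$ is closed under $g$. But $f(a,b)=(X,w)\notin U$. Hence $f\notin\langle g\rangle$. ∎

### 6.3. Lower bounds

By Proposition 8 and Lemmas 1 and 2, each of $\langle f\rangle$ and $\langle f^{[k]}\rangle$ is minimal exactly when $w\in P$. This gives the lower bounds in parts 1 and 3. The lower bound in part 2 is (4).

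A finite idempotent algebra is *Taylor* exactly when it has a term satisfying

$$s(y,x,y,z)=s(x,y,z,x)\tag{6}$$

by [10]. It is *minimal Taylor* if, in addition, no proper subclone of its clone is Taylor. Every commutative idempotent groupoid is Taylor. So Proposition 8 also shows that $(A,f)$ is minimal Taylor exactly when $w\in P$.

### 6.4. Upper bounds

On an $n$-element set there are $n^{n^r}$ operations of arity $r$. Suppose $r$ is fixed, or is the arity of an input operation. Then the $r$-ary part of a generated clone can be computed in exponential time by closing the projections under the generators.

*Binary operations.* We use the following consequence of Brady's classification [4, Theorems 2 and 3, with the definition of a nice property]. There is a polynomial-time decidable class $\mathcal B$ of nontrivial binary operations such that:

- every binary minimal clone has a generator in $\mathcal B$;
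- for $g\in\mathcal B$, every nontrivial member of $\langle g\rangle$ generates a nontrivial binary operation.

Some of Brady's properties are indexed by a prime, but only primes at most $n$ matter.

Thus an idempotent binary $f$ generates a minimal clone exactly when $\langle f\rangle$ meets $\mathcal B$ and every nontrivial binary member of $\langle f\rangle$ generates $f$. Both conditions can be checked in exponential time.

*Majority operations.* Let $g$ be a majority operation and let $h$ be ternary. By the Baker–Pixley theorem [1], $h\in\langle g\rangle$ exactly when, for all triples $u,v$, the pair $(h(u),h(v))$ lies in the subalgebra generated under $g$ by $(u_1,v_1),(u_2,v_2),(u_3,v_3)$. This is a polynomial-time test.

For a majority operation $f$, the clone $\langle f\rangle$ is nonminimal exactly when some majority operation $g$ satisfies $g\in\langle f\rangle$ and $f\notin\langle g\rangle$. So minimality is in coNP.

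*Minimal Taylor algebras.* Enumerate the 4-ary term operations satisfying (6). Check that there is at least one, and that each generates all the basic operations. This takes exponential time. ∎

## 7. Proof of Theorem C

**Part 1.** The proof of Proposition 8 does not use the finiteness of $D$. Take a groupoid $D$ of the required infinite cardinality that has an absorbing element and contains the positive integers under addition. Put $m=r=1$ and $v^1=w=1$. Then $|A|=|D|$, and $\langle f\rangle$ is minimal by Proposition 8 and Lemma 1. By (5), its binary operations take infinitely many values at $(a_1,b_1)$.

**Part 2.** In Section 3, let $H$ contain a clique on four vertices. The base set of $f^\flat$ has $8n^2+n+2$ elements. By (4), $\langle f^\flat\rangle$ is minimal. By fact 2 of Section 5, it contains the $4^n$ distinct majority operations $f_\gamma^\flat$.

**Part 3.** We prove that, for $n\ge5$,

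$$\frac{2^{(n-3)!}}{(n-3)!}\le\mu(n)\le(n+2)\,n^{n!}.$$

Stirling's formula then gives the claim.

A nontrivial semiprojection has arity at most $n$, so there are at most $n+2$ types. An operation of a given type is determined by its values on tuples of distinct elements, and there are at most $n!$ such tuples. This gives the upper bound.

For the lower bound, partition the base set as $\{0\}\cup R\cup Q$ with $|R|=n-3$ and $|Q|=2$. For any map $\psi$ from the orderings of $R$ to $Q$, define an $(n-2)$-ary operation

$$
f_\psi(x,\bar y)=\begin{cases}\psi(\bar y)&\text{if }x=0\text{ and }\bar y\text{ is an ordering of }R,\\ x&\text{otherwise.}\end{cases}
$$

A term has its value in $R$ exactly when its leftmost variable does, and then the two values agree. So every argument other than a first argument can be replaced by its leftmost variable. Each term therefore reduces to

$$f_\psi(\cdots f_\psi(f_\psi(x,\bar y_1),\bar y_2)\cdots,\bar y_s),$$

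where the $\bar y_j$ are tuples of variables. A tuple that contains $x$ or a repeated variable never changes the value, so we delete it. If the term is nontrivial, some tuple remains.

Identify with $x$ all variables outside the first remaining tuple $\bar y_1$. Each later tuple now contains $x$ or is a permutation of $\bar y_1$. In either case it cannot change the value further. The result is $f_\psi(x,\bar y_1)$. Hence $\langle f_\psi\rangle$ is minimal.

For an $(n-2)$-ary term, no identification takes place. So the nontrivial $(n-2)$-ary members of $\langle f_\psi\rangle$ arise from $f_\psi$ by permuting variables. At most $(n-3)!$ of them are semiprojections onto the first variable. Thus at most $(n-3)!$ of the $2^{(n-3)!}$ choices of $\psi$ give the same clone. ∎

## References

1. K. A. Baker, A. F. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975).
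2. L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk, *Unifying the three algebraic approaches to the CSP via minimal Taylor algebras*, arXiv:2104.11808.
3. M. Behrisch, T. Waldhauser, *Minimal clones with many majority operations*, arXiv:1102.2333.
4. Z. Brady, *Coarse classification of binary minimal clones*, arXiv:2301.12631.
5. B. Csákány, *All minimal clones on the three-element set*, Acta Cybernet. 6 (1983).
6. B. Csákány, *On conservative minimal operations*, Colloq. Math. Soc. János Bolyai 43 (1986).
7. M. Goldstern, M. Pinsker, *A survey of clones on infinite sets*, arXiv:math/0701030.
8. J. Ježek, R. Quackenbush, *Minimal clones of conservative functions*, Internat. J. Algebra Comput. 5 (1995).
9. K. A. Kearnes, *Minimal clones with abelian representations*, Acta Sci. Math. (Szeged) 61 (1995).
10. K. Kearnes, P. Marković, R. McKenzie, *Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties*, Algebra Universalis 72 (2014).
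11. K. A. Kearnes, Á. Szendrei, *The classification of commutative minimal clones*, Discuss. Math. Algebra Stochastic Methods 19 (1999).
12. M. Kozik, *A finite set of functions with an EXPTIME-complete composition problem*, Theoret. Comput. Sci. 407 (2008).
13. L. Lévai, P. P. Pálfy, *On binary minimal clones*, Acta Cybernet. 12 (1996).
14. I. G. Rosenberg, *Minimal clones I: the five types*, Colloq. Math. Soc. János Bolyai 43 (1986).
15. Á. Szendrei, *Ivo G. Rosenberg's work on maximal clones and minimal clones*, arXiv:2406.15184.
16. T. Waldhauser, *Minimal clones with weakly abelian representations*, arXiv:1102.2081.
17. T. Waldhauser, *Minimal clones with few majority operations*, arXiv:1102.2128.
18. T. Waldhauser, *Minimal clones generated by majority operations*, arXiv:1102.1567.
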